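\documentclass{article}
\title{Mal'tsev spaces as factors of topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\ztwo}{\mathbb{Z}/2}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction of the norm}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the problem of deciding which spaces $X$ are factors of topological groups, in the sense that some product $X\times Y$ is homeomorphic to a group. Every such space carries a continuous Mal'tsev operation. We use a group topology on a free group to show that a \emph{uniformly} continuous Mal'tsev operation is sufficient. In particular, a compact Hausdorff space is a factor of a topological group if and only if it is Mal'tsev, and the group can be taken Polish when the space is metrizable. We also show that $X^{\omega}\times\rat$ is homeomorphic to a precompact Boolean group for every zero-dimensional separable metrizable space $X$, which answers questions of Reznichenko. In the other direction, we construct a countable regular Mal'tsev space and a planar Polish Mal'tsev space which are not even retracts of topological groups.
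\end{abstract}

\section{Introduction}
A space with little symmetry may acquire a great deal of it when multiplied by a second space. Every space is a factor of a homogeneous space \cite{Usp83}, and every absolute retract is a topological factor of a normed linear space \cite{Tor74}. Topological groups lie between these two classes, and one is led to ask which spaces are their factors. There is an algebraic restriction. A factor of a topological group is a retract of it, and a retraction $r$ of a group onto $X$ gives a continuous operation $M(x,y,z)=r(xy^{-1}z)$ on $X$ satisfying Mal'tsev's identities
\[M(x,y,y)=x=M(y,y,x).\]
Spaces with such an operation are called \textit{Mal'tsev}, and retracts of topological groups are called \textit{retral}.

The passage from Mal'tsev spaces back to retracts has received much attention. Sipacheva \cite{Sip91} proved that compact Mal'tsev spaces are retral, although the group cannot always be chosen compact \cite{Cau98}. Pseudocompact Mal'tsev spaces \cite{RU98} and Mal'tsev $k_\omega$-spaces (see \cite{SS24}) are retral as well. Gartside, Reznichenko, and Sipacheva \cite{GRS97} proved that zero-dimensional separable metrizable spaces are retral and found a Tychonoff Mal'tsev space which is not. Less is known about factors. Reznichenko \cite{Rez22} showed that a zero-dimensional separable metrizable space $X$ is an open retract of a precompact Boolean group and a factor of a rectifiable space. He asked whether $X\times Y$ is homeomorphic to a topological group for some zero-dimensional separable metrizable $Y$, and whether $X^\omega\times\rat$ is homeomorphic to a (Boolean, precompact) group \cite[Question 8(2),(3)]{Rez22}. The first question was left open even for two particular Borel spaces \cite[Question 3(3)]{Rez22}.

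We show that all of the classes of retral spaces just listed consist of factors. Our main result is that if $X$ has a Mal'tsev operation which is uniformly continuous for some compatible uniformity, then $X\times\Gamma$ is homeomorphic to $\Gamma$ for some topological group $\Gamma$ (Theorem \ref{main}). This characterizes the compact factors of topological groups and the compact factors of Polish groups (Corollary \ref{compact}). To our knowledge, compact metrizable Mal'tsev spaces were not previously known even to be retracts of Polish groups.

The proof, prepared in Section 2 and carried out mainly in Section 3, builds on two earlier ideas. The first is Sipacheva's: a Mal'tsev operation can be used to evaluate words in the free group on $X$, and this gives a retraction of the free topological group when $X$ is compact. We replace the free topology by a coarser one, adapted to the operation, in which the retraction satisfies a linear estimate along $X$ and extends to the completion. The second is due to Toru\'nczyk \cite{Tor74}, who showed that a ``regular'' retract of a normed linear space is absorbed as a factor by a space of sequences. We give a version of this principle which needs neither scalars nor commutativity.

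Section 4 has three parts. The first contains the main result and its consequences. The second answers both of Reznichenko's questions affirmatively (Theorem \ref{boolean}); to obtain a precompact group we use a separate back-and-forth argument. The third shows that mere continuity of the operation does not suffice even for very small spaces. We give a $\sigma$-compact $G_\delta$ subset of the plane (Theorem \ref{planar}) and a countable regular space (Theorem \ref{countable}) which are Mal'tsev but not retral. We know of no earlier metrizable or countable regular example.

\section{Preliminaries and notation}
Spaces are assumed to be non-empty and Tychonoff, except that a space topologized by pseudometrics need not be Hausdorff. We write $X\cong Y$ when $X$ and $Y$ are homeomorphic. A \textit{Mal'tsev operation} on a set $X$ is a function $M:X^3\to X$ satisfying Mal'tsev's identities. A \textit{term} in $M$ is a function $X^n\to X$ built from $M$ and the coordinate projections by composition. If $M$ is continuous or uniformly continuous, then so is every term.

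A \textit{norm} on a group $G$ is a function $\nm{\cdot}:G\to[0,\infty)$ such that
\[\nm{1}=0,\qquad \nm{u^{-1}}=\nm{u},\qquad \nm{uv}\leq\nm{u}+\nm{v},\]
and such that, for each $a\in G$, $\nm{aua^{-1}}\to0$ whenever $\nm{u}\to0$. We allow $\nm{u}=0$ for $u\neq1$. The left-invariant pseudometric $\rho(g,h)=\nm{g^{-1}h}$ then defines a group topology. A normed group is \textit{complete} if $\rho(g,h)+\rho(g^{-1},h^{-1})$ is a complete metric. Factoring out the elements of norm zero and completing in this metric gives a complete normed group $\widehat{G}$, the two-sided completion of $G$ \cite{RD81}. It is Polish when $G$ is separable.

\begin{remark}\label{hausdorff}
Suppose $X$ is Hausdorff, $\Gamma$ is a possibly non-Hausdorff topological group, and $X\times\Gamma\cong\Gamma$. Identifying topologically indistinguishable points on both sides gives $X\times\Gamma'\cong\Gamma'$ for the Hausdorff group $\Gamma'=\Gamma/\overline{\{1\}}$.
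\end{remark}

The following source of Mal'tsev operations goes back to \cite{GRS97}. For an ultrametric $\sigma$ on a set $X$, let
\[M_\sigma(x,y,z)=\begin{cases} z&\text{if }\sigma(x,y)\leq\sigma(y,z),\\ x&\text{if }\sigma(x,y)>\sigma(y,z).\end{cases}\]

\begin{lemma}\label{ultra}
The function $M_\sigma$ is a Mal'tsev operation. Moreover:
\begin{enumerate}
\item If $0<\epsilon<\max\{\sigma(x,y),\sigma(y,z)\}$, then moving each of $x,y,z$ by at most $\epsilon$ does not change which case of the definition applies.
\item $M_\sigma$ is uniformly continuous with respect to $\sigma$.
\item $M_\sigma$ is continuous for every topology on $X$ finer than that of $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The identities are immediate. When points move by at most $\epsilon$, distances greater than $\epsilon$ are unchanged and all other distances remain at most $\epsilon$. This gives 1. If instead $x,y,z$ lie in one closed $\epsilon$-ball, then the value of $M_\sigma$ stays in that ball, and 2. follows. For 3., note that $M_\sigma$ agrees with a projection near each non-constant triple by 1. It is continuous at constant triples since $M_\sigma(x,y,z)\in\{x,z\}$.
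\end{proof}

\section{A group topology determined by a Mal'tsev operation}
\subsection{Free groups and the retraction $r$}
Fix a set $X$, a Mal'tsev operation $M$ on $X$, and a point $e\in X$. Let $F(X)$ be the free group on $X$ and let $|g|$ denote the reduced length of $g\in F(X)$. For $\mathbf{x}=(x_0,\dots,x_{2n})\in X^{2n+1}$, write
\[[\mathbf{x}]=x_0x_1^{-1}x_2\cdots x_{2n-1}^{-1}x_{2n}.\]
Let $H(X)$ be the set of all such elements. Let $G(X)$ be the subgroup generated by the elements $x^{-1}y$ with $x,y\in X$. Then $H(X)=zG(X)$ for every $z\in X$. Cancellation preserves the alternation of signs, so the reduced word of an element of $H(X)$ again has the displayed form.

The next lemma is the algebraic part of Sipacheva's theorem \cite{Sip91}. We include a proof, which follows the method used to fill horns in simplicial Mal'tsev algebras \cite{CKP93}.

\begin{lemma}\label{terms}
There is a function $R:H(X)\to X$ such that $R(x)=x$ for $x\in X$ and, for each $n\geq0$, the function $R_n:X^{2n+1}\to X$, $R_n(\mathbf{x})=R([\mathbf{x}])$, is a term in $M$.
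\end{lemma}
\begin{proof}
Set $R(x)=x$. Suppose $n\geq 1$, that $R$ is defined on elements of length at most $2n-1$, and that $R_{n-1}$ is a term. For $\mathbf{x}\in X^{2n+1}$ and $1\leq i\leq2n$, let $s_i\mathbf{x}$ be obtained by replacing $x_i$ with $x_{i-1}$, and let $\partial_i\mathbf{x}$ be obtained by deleting both $x_{i-1}$ and $x_i$. Thus $[s_i\mathbf{x}]=[\partial_i\mathbf{x}]$. Define terms by $f_0(\mathbf{x})=x_0$ and
\[f_i(\mathbf{x})=M\bigl(f_{i-1}(\mathbf{x}),\,f_{i-1}(s_i\mathbf{x}),\,R_{n-1}(\partial_i\mathbf{x})\bigr).\]

We check by induction on $i$ that $f_i(\mathbf{x})=R([\mathbf{x}])$ whenever $x_{j-1}=x_j$ for some $1\leq j\leq i$. If $j=i$, then $s_i\mathbf{x}=\mathbf{x}$, so the first two arguments of $M$ agree and $f_i(\mathbf{x})=R_{n-1}(\partial_i\mathbf{x})=R([\mathbf{x}])$. If $j<i$, then the entries of $s_i\mathbf{x}$ in positions $j-1$ and $j$ also agree. Hence $f_{i-1}(s_i\mathbf{x})=R([s_i\mathbf{x}])=R_{n-1}(\partial_i\mathbf{x})$. Now the last two arguments of $M$ agree, and $f_i(\mathbf{x})=f_{i-1}(\mathbf{x})=R([\mathbf{x}])$.

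Each element of $H(X)$ of length $2n+1$ is $[\mathbf{x}]$ for a unique $\mathbf{x}\in X^{2n+1}$, and we put $R([\mathbf{x}])=f_{2n}(\mathbf{x})$. Every other tuple in $X^{2n+1}$ has two equal adjacent entries. Therefore $R_n=f_{2n}$.
\end{proof}

When working inside $G(X)$, we identify $x\in X$ with $e^{-1}x$. This does not change the meaning of $x^{-1}y$, and it identifies $e$ with the identity element. The function
\[r:G(X)\to X,\qquad r(g)=R(eg),\]
is then a retraction of sets, and $r(xu)=R(xu)$ for $x\in X$ and $u\in G(X)$, where $x$ is read as an element of $G(X)$ on the left and as a letter on the right.

\subsection{The construction and basic properties of the norm}
Suppose now that $d\leq1$ is a pseudometric on $X$ for which $M$ is uniformly continuous. In the usual descriptions of free topological groups \cite{Tka84}, small elements are products of conjugates $gx^{-1}yg^{-1}$ in which $x$ and $y$ are close to a degree depending on $g$; see also the metrics of \cite{DG07}. We choose this dependence according to the moduli of continuity of the terms $R_n$.

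\begin{construction}\label{construction}
Let $\delta_1=2$. For $m\geq2$, choose $0<\delta_m\leq\delta_{m-1}/2$ so that
\begin{equation}\label{modulus}
d(R_n(\mathbf{x}),R_n(\mathbf{y}))<\frac{\delta_{m-1}}{m^22^m}\qquad\text{whenever }2n+1\leq m^2\text{ and }\max_i d(x_i,y_i)<\delta_m.
\end{equation}
This is possible because only finitely many terms are involved for each $m$.

A \textit{block of level} $m\geq 1$ is an expression $gx^{-1}yg^{-1}$, labelled by $m$, where $g\in G(X)$ and $d(x,y)<\delta_m$. Its \textit{length} is $\ell=2|g|+2$ and its \textit{cost} is $\ell/m$. For $u\in G(X)$, let $\nm{u}$ be the infimum of the total costs of all finite sequences of blocks with product $u$. Every $x^{-1}y$ is a block of level $1$, so $\nm{u}$ is finite.
\end{construction}

The empty sequence gives $\nm{1}=0$. Inverting and concatenating sequences gives symmetry and subadditivity. Since $2|ag|+2\leq(|a|+1)(2|g|+2)$, we have $\nm{aua^{-1}}\leq(|a|+1)\nm{u}$. Thus $G(X)$ is a normed group. The purpose of the cost is to bound the total length of the blocks of level at most $m$. Blocks of high level can then be discarded with little effect on $R$.

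\begin{lemma}\label{deletion}
Let $k\geq1$ be an integer and let $w$ be the product of a sequence of blocks of total cost at most $k$. Let $w'$ be the product remaining when all blocks of level greater than $k$ are deleted. Then $d(R(zw),R(zw'))<\delta_k$ for every $z\in X$.
\end{lemma}
\begin{proof}
Delete the blocks one at a time, always choosing one of the highest remaining level. Consider a step at which a block $gx^{-1}yg^{-1}$ of level $m>k$ is deleted. Every block then present has level at most $m$, so their total length is at most $mk\leq m^2-m$. Writing $z$ followed by these blocks, without cancellation, gives an alternating word with at most $m^2$ letters. Deleting our block has the same effect on the product as replacing its middle letter $y$ by $x$. By (\ref{modulus}), the value of $R$ moves by less than $\delta_{m-1}/(m^22^m)$. There are fewer than $m^2$ blocks of level $m$. The total movement is therefore at most $\sum_{m>k}2^{-m}\delta_{m-1}<\delta_k$.
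\end{proof}

\begin{proposition}\label{properties}
The normed group $G(X)$ has the following properties.
\begin{enumerate}
\item The pseudometrics $\rho$ and $d$ are uniformly equivalent on $X$.
\item $\rho(x,r(xu))\leq2\nm{u}$ for all $x\in X$ and $u\in G(X)$.
\item The retraction $r$ is uniformly continuous with respect to $\rho$ on each set of bounded norm. In particular, $r$ is continuous.
\end{enumerate}
\end{proposition}
\begin{proof}
For every integer $k\geq1$, we have
\begin{align}
d(x,y)<\delta_k\quad&\Longrightarrow\quad\rho(x,y)\leq2/k,\label{one}\\
\nm{u}<2/k\quad&\Longrightarrow\quad d(x,r(xu))<\delta_k.\label{two}
\end{align}
The first implication holds because $x^{-1}y$ is a block of level $k$. The second is trivial for $k=1$. For $k\geq2$, write $u$ as a product of blocks of total cost less than $2/k$. Each block has length at least $2$ and therefore level greater than $k$. Lemma \ref{deletion} applies with $w'=1$ and gives (\ref{two}).
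\begin{enumerate}
\item Use (\ref{one}), and use (\ref{two}) with $u=x^{-1}y$, recalling that $\delta_k\to 0$.
\item By (\ref{one}) and (\ref{two}), $\nm{u}<2/k$ implies $\rho(x,r(xu))\leq2/k$. This settles the case $\nm{u}=0$. If $2/(k+1)\leq\nm{u}<2/k$, it gives $\rho(x,r(xu))\leq2/k\leq2\nm{u}$. If $\nm{u}\geq2$, use that $\rho\leq2$ on $X$.
\item Let $k\geq2$, $\nm{w}<k-1$, and $\nm{u}<2/k$. Choose sequences of blocks for $w$ and $u$ witnessing these inequalities. Their concatenation represents $wu$ and has cost less than $k$. All blocks used for $u$ have level greater than $k$, so Lemma \ref{deletion} produces the same $w'$ from $w$ and from $wu$. Thus $d(r(w),r(wu))<2\delta_k$. On a given bounded set this applies for all large $k$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Regular retracts and groups of sequences}
We now turn a retraction into a product decomposition. The terminology and the strategy are adapted from \cite{Tor74}.

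\begin{definition}
Let $G$ be a normed group and $1\in X\subseteq G$. A continuous retraction $r:G\to X$ is \textit{regular} if $\rho(x,r(xu))\leq2\nm{u}$ for all $x\in X$ and $u\in G$.
\end{definition}

For a sequence $u=(u_n)_{n\geq1}$ in a normed group $G$, put
\[T_N(u)=\sup_{n\geq N}2^n\nm{u_n}.\]
Let $\Sigma(G)$ be the group of sequences with $\lim_NT_N(u)=0$, under coordinatewise multiplication. Let $\Sigma_f(G)$ be the subgroup of sequences with $u_n=1$ for all large $n$.

\begin{proposition}\label{sequences}
The function $T_1$ is a norm on $\Sigma(G)$. Moreover:
\begin{enumerate}
\item A sequence $(u^j)$ converges to $u$ in $\Sigma(G)$ if and only if it converges to $u$ coordinatewise and $\lim_N\limsup_jT_N(u^j)=0$.
\item If $G$ is separable, so are $\Sigma_f(G)$ and $\Sigma(G)$. If $G$ is complete, so is $\Sigma(G)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each $T_N$ is symmetric and subadditive. Continuity of conjugation follows from
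\[T_1(aua^{-1})\leq\max\Bigl\{\max_{n<N}2^n\nm{a_nu_na_n^{-1}},\ 2T_N(a)+T_1(u)\Bigr\}.\]
\begin{enumerate}
\item If $u^j\to u$, then the coordinates converge and $T_N(u^j)\to T_N(u)$ for each $N$. The converse follows from $T_N(u^{-1}u^j)\leq T_N(u)+T_N(u^j)$.
\item The group $\Sigma_f(G)$ is a countable union of finite powers of $G$ and is dense in $\Sigma(G)$. This gives separability. If $G$ is complete, a two-sided Cauchy sequence $(u^j)$ has a coordinatewise limit $u$. Passing to the limit in the Cauchy inequalities gives $T_1(u^{-1}u^j)\to0$ and $T_1(u(u^j)^{-1})\to0$. Hence $u\in\Sigma(G)$ and $u^j\to u$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{absorption}
Let $r:G\to X$ be a regular retraction. Then $X\times\Sigma_f(G)\cong\Sigma_f(G)$. If $\rho$ is a metric and $(X,\rho)$ is complete, then also $X\times\Sigma(G)\cong\Sigma(G)$.
\end{theorem}
\begin{proof}
We prove both statements together, writing $\Gamma$ for the group in question. Given $(x,t)\in X\times\Gamma$, define $\Phi(x,t)=u$ by
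\begin{equation}\label{forward}
x_0=1,\qquad x_n=r(xt_n),\qquad u_n=x_{n-1}^{-1}\,x\,t_n\qquad(n\geq1).
\end{equation}
Regularity gives $\rho(x,x_n)\leq2\nm{t_n}$ for $n\geq 1$. Thus $\nm{u_n}\leq2\nm{t_{n-1}}+\nm{t_n}$ for $n\geq2$, and
\begin{equation}\label{tailforward}
T_{N+1}(u)\leq5T_N(t).
\end{equation}
If $t_n=1$ for all $n>N$, then $x_n=x$ for $n>N$ and $u_n=1$ for $n>N+1$. So $u\in\Gamma$ in either case.

Conversely, given $u\in\Gamma$, define $\Psi(u)=(x,t)$ by
\begin{equation}\label{backward}
x_0=1,\qquad x_n=r(x_{n-1}u_n),\qquad x=\lim_nx_n,\qquad t_n=x^{-1}x_{n-1}u_n.
\end{equation}
If $u_n=1$ for all $n>N$, then $x_n=x_N$ for $n\geq N$. We then take $x$ to be this eventual value, and $t_n=1$ for $n>N$. In the complete case, the limit exists because $\rho(x_{n-1},x_n)\leq2\nm{u_n}$. In both cases,
\begin{equation}\label{drift}
\rho(x_{n-1},x)\leq2\sum_{k\geq n}\nm{u_k}\leq2^{2-n}T_n(u).
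\end{equation}
Consequently
\begin{equation}\label{tailbackward}
T_N(t)\leq5T_N(u),
\end{equation}
and $t\in\Gamma$.

Both (\ref{forward}) and (\ref{backward}) give $xt_n=x_{n-1}u_n$. If $u=\Phi(x,t)$, it follows by induction that (\ref{backward}) produces the same points $x_n$ as (\ref{forward}). These converge to $x$, and are eventually equal to $x$ when $t\in\Sigma_f(G)$. Hence $\Psi(u)=(x,t)$. If $(x,t)=\Psi(u)$, then $r(xt_n)=r(x_{n-1}u_n)=x_n$, so $\Phi(x,t)=u$. Thus $\Phi$ and $\Psi$ are inverse bijections.

All spaces involved are pseudometrizable, so continuity can be checked on sequences. Each coordinate of $\Phi$ is continuous. By (\ref{tailforward}) and Proposition \ref{sequences}, $\Phi$ is continuous. In (\ref{backward}), each $x_n$ is a continuous function of $u$. By (\ref{drift}), these functions converge uniformly on bounded sets, so $x$, and therefore each $t_n$, is a continuous function of $u$. Now (\ref{tailbackward}) and Proposition \ref{sequences} show that $\Psi$ is continuous.
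\end{proof}

\begin{remark}\label{algebraic}
The bijection $\Phi:X\times\Sigma_f(G)\to\Sigma_f(G)$ and its inverse depend only on the abstract group $G$ and the retraction of sets $r$. No norm is needed to define them or to see that they are inverse to each other.
\end{remark}

\section{Main Results: Realizing spaces as factors of topological groups}
We first combine the constructions of Section 3. We then sharpen the conclusion for zero-dimensional spaces and, finally, show that the hypotheses cannot be omitted.

\subsection{Uniformly continuous operations and compact spaces}

\begin{theorem}\label{main}
Let $X$ be a Hausdorff uniform space with a uniformly continuous Mal'tsev operation.
\begin{enumerate}
\item There is a Hausdorff topological group $\Gamma$ such that $X\times\Gamma\cong\Gamma$.
\item If the uniformity is given by a metric, then $\Gamma$ can be chosen metrizable, and also separable when $X$ is separable.
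\item If the uniformity is given by a complete separable metric, then $\Gamma$ can be chosen Polish.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M$ be the operation, and let $G=G(X)$ and $r:G\to X$ be as in Section 3.1.
\begin{enumerate}
\item Given an entourage $E_0$, choose symmetric entourages $E_1,E_2,\dots$ such that $E_{n+1}\circ E_{n+1}\circ E_{n+1}\subseteq E_n$ and $M$ takes coordinatewise $E_{n+1}$-close triples to $E_n$-close points. By the metrization lemma, these form a base for the uniformity of a pseudometric $d\leq1$, and $M$ is uniformly continuous for $d$. The pseudometrics obtained in this way generate the topology of $X$.

Each such $d$ gives a norm on $G$ for which $r$ is regular, by Proposition \ref{properties}. It therefore gives a group topology on $\Sigma_f(G)$ for which $\Phi:(X,d)\times\Sigma_f(G)\to\Sigma_f(G)$ is a homeomorphism. By Remark \ref{algebraic}, $\Phi$ is the same function for every $d$. Give $\Sigma_f(G)$ the supremum of these group topologies. Since suprema commute with products, $\Phi:X\times\Sigma_f(G)\to\Sigma_f(G)$ is a homeomorphism. Now apply Remark \ref{hausdorff}.

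\item Use only the given metric, truncated at $1$. The Hausdorff quotient of the normed group $\Sigma_f(G)$ is metrizable. If $X$ is separable, then so is $G$, being generated by $X$, and so is $\Sigma_f(G)$.

\item Use the same norm. By Proposition \ref{properties}, $(X,\rho)$ is a complete metric space and $r$ is uniformly continuous on bounded sets. Thus $r$ is constant on the cosets of the subgroup of elements of norm zero, $X$ embeds isometrically in $\widehat{G}$, and $r$ induces a continuous retraction $\widehat{G}\to X$. This retraction is regular by continuity. The group $\Gamma=\Sigma(\widehat{G})$ is Polish by Proposition \ref{sequences}, and $X\times\Gamma\cong\Gamma$ by Theorem \ref{absorption}.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{compact}
For a compact, or more generally pseudocompact, space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is Mal'tsev.
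\item $X\times Y$ is homeomorphic to a topological group for some space $Y$.
\item $X\times\Gamma\cong\Gamma$ for some topological group $\Gamma$.
\end{enumerate}
If $X$ is compact and metrizable, then $\Gamma$ may be required to be Polish.
\end{corollary}
\begin{proof}
3. $\Rightarrow$ 2. is trivial, and 2. $\Rightarrow$ 1. was noted in the introduction. If $X$ is compact, a continuous Mal'tsev operation is uniformly continuous, so Theorem \ref{main} gives 1. $\Rightarrow$ 3. and the last statement. If $X$ is pseudocompact, a theorem of Reznichenko and Uspenskij \cite{RU98} states that a continuous Mal'tsev operation on $X$ extends to one on $\beta X$. It is therefore uniformly continuous for the uniformity inherited from $\beta X$.
\end{proof}

For $k_\omega$-spaces, the free topological group itself can be used in place of the norm.

\begin{theorem}\label{komega}
If $X$ is a Mal'tsev $k_\omega$-space, then $X\times\Gamma\cong\Gamma$ for a $k_\omega$-group $\Gamma$. In particular, this holds for every locally compact, $\sigma$-compact Mal'tsev space.
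\end{theorem}
\begin{proof}
Let $X$ be the direct limit of compact sets $K_1\subseteq K_2\subseteq\cdots$. The free topological group $F(X)$ is the direct limit of the compact sets $L_n$ of words of length at most $n$ in letters from $K_n$ \cite{MMO73}. Give $G=G(X)$ the subspace topology, so that $x\mapsto e^{-1}x$ embeds $X$ in $G$. The set $G\cap L_n$ is the image of the compact space $\bigsqcup_{2j\leq n}K_n^{2j}$ under $(x_1,\dots,x_{2j})\mapsto x_1^{-1}x_2\cdots x_{2j-1}^{-1}x_{2j}$. Hence $G$ is closed in $F(X)$ and is the direct limit of the compact sets $G\cap L_n$. The composition of this quotient map with $r$ is $R_j(e,x_1,\dots,x_{2j})$, so $r$ is continuous.

Give $\Gamma=\Sigma_f(G)$ the direct limit topology of the subgroups $G^n$. It is Hausdorff, being finer than the product topology, and it is $k_\omega$. A product of two $k_\omega$-spaces is the direct limit of the products of their defining compact sets. Therefore $\Gamma$ is a topological group and $X\times\Gamma$ is the direct limit of the spaces $X\times G^n$. By (\ref{forward}) and (\ref{backward}), $\Phi$ maps $X\times G^n$ continuously into $G^{n+1}$ and $\Psi$ maps $G^n$ continuously into $X\times G^n$. Thus $\Phi$ is a homeomorphism.
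\end{proof}

\subsection{Every zero-dimensional separable metrizable space is a factor}
Lemma \ref{ultra} and Theorem \ref{main} give the following at once.

\begin{corollary}\label{ultrametrizable}
Every ultrametrizable space $X$ satisfies $X\times\Gamma\cong\Gamma$ for some metrizable group $\Gamma$.
\end{corollary}

In the separable case, Reznichenko's questions ask for more, namely a zero-dimensional second factor and a precompact Boolean group. We obtain these using the technique of Knaster and Reichbach \cite{KR53}, in the following form \cite[Lemma 3.2.2]{vE86}.

\begin{lemma}\label{kr}
Let $U,V$ be zero-dimensional separable metrizable spaces, and let $h:F\to F'$ be a homeomorphism between non-empty, closed, nowhere dense subsets of $U$ and $V$. There are partitions of $U\setminus F$ and $V\setminus F'$ into non-empty clopen subsets of $U$ and $V$, and a bijection $\alpha$ between these partitions, with the following property. If a bijection $f:U\to V$ extends $h$ and takes each cell $W$ onto $\alpha(W)$, then $f$ is continuous at each point of $F$ and $f^{-1}$ is continuous at each point of $F'$.
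\end{lemma}

The next lemma is a version of a known uniqueness principle for spaces of first category, due to Ostrovsky and van Engelen (see \cite{vE86}). We prove the form that we need.

\begin{lemma}\label{unique}
Let $Z$ be a space. Up to homeomorphism, there is at most one zero-dimensional separable metrizable space $A$ such that:
\begin{enumerate}
\item Every non-empty open subset of $A$ contains a copy of $Z$ which is closed and nowhere dense in $A$.
\item $A$ is a countable union of closed, nowhere dense sets, each homeomorphic to a closed subset of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=\bigcup_{n\geq0}P_n$ and $A'=\bigcup_{n\geq0}P_n'$ be two such spaces, decomposed as in 2. We construct pairs of non-empty clopen sets in stages, the only pair of stage $0$ being $(A,A')$.

Let $(U,V)$ be a pair of stage $n$. Put $S=P_n\cap U$ if this set is non-empty. Otherwise, let $S\subseteq U$ be a copy of $Z$ given by 1. Choose $T\subseteq V$ from $P_n'$ in the same way. By 1., there are closed, nowhere dense copies $T^*\subseteq U\setminus S$ of $T$ and $S^*\subseteq V\setminus T$ of $S$. Choose a homeomorphism $h$ from $F=S\cup T^*$ to $F'=S^*\cup T$ and apply Lemma \ref{kr}. The resulting pairs $(W,\alpha(W))$ belong to stage $n+1$.

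The pairs of stage $n+1$ miss $P_n$ and $P_n'$. Hence the sets $F$ arising in all stages partition $A$, and the sets $F'$ partition $A'$. The union of the maps $h$ is therefore a bijection $f:A\to A'$, and $f(U)=V$ for every pair $(U,V)$. By Lemma \ref{kr}, $f$ and $f^{-1}$ are continuous at every point.
\end{proof}

\begin{theorem}\label{boolean}
If $X$ is a zero-dimensional separable metrizable space, then $X^\omega\times\rat$ is homeomorphic to a subgroup $\Gamma$ of $(\ztwo)^\omega$. In particular, $\Gamma$ is a zero-dimensional, metrizable, precompact Boolean group with $X\times\Gamma\cong\Gamma$.
\end{theorem}
\begin{proof}
Embed $Z=X^\omega$ in the Cantor set $C$. Note that $Z^n\cong Z$ for $n\geq1$. Fixing finitely many coordinates shows that every non-empty open subset of $Z$ contains a closed copy of $Z$.

We use the precompact Boolean group on $Z$ considered in \cite{Rez22}. Let $\mathcal{C}$ be the countably infinite family of clopen subsets of $C$, and embed $C$ in $(\ztwo)^{\mathcal{C}}$ by their characteristic functions. Distinct points of $C$ are linearly independent, since a clopen set separates any one of them from finitely many others. Let $B$ be the subgroup generated by $Z$.

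If $U_1,\dots,U_n\in\mathcal{C}$ are pairwise disjoint, then addition is injective on $U_1\times\dots\times U_n$ and hence embeds this compact set in $(\ztwo)^{\mathcal{C}}$. By independence, the image meets $B$ precisely in the image of $\prod_i(U_i\cap Z)$. This intersection is thus closed in $B$ and homeomorphic to a closed subset of $Z$. These countably many sets, together with $\{0\}$, cover $B$. The case $n=1$, $U_1=C$ shows that $Z$ is closed in $B$. Every point of $B$ lies in a translate of $Z$, so every non-empty open subset of $B$ contains a closed copy of $Z$.

Points are closed and nowhere dense in $\rat$. It follows that both $Z\times\rat$ and $B\times\rat$ satisfy the conditions of Lemma \ref{unique}, and so they are homeomorphic. The subgroup $D\subseteq(\ztwo)^\omega$ of finitely supported sequences is countable and metrizable and has no isolated points. By Sierpi\'nski's theorem, $D\cong\rat$. Take $\Gamma=B\times D$. The last statement follows from $X\times X^\omega\cong X^\omega$.
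\end{proof}

\subsection{Mal'tsev spaces which are not retracts}
A retral space must have a Mal'tsev operation with some degree of equicontinuity. Necessary conditions of the following kind were used by van Mill and Ridderbos \cite{vMR05} in their study of retracts of coset spaces.

\begin{lemma}\label{necessary}
If $X$ is retral, then it has a continuous Mal'tsev operation $M$ with the following property. For every $p\in X$ and neighborhood $U$ of $p$, there is a neighborhood $V$ of $p$ such that every $y\in X$ has a neighborhood $W$ with $M(V\times\{y\}\times W)\subseteq U$.
\end{lemma}
\begin{proof}
Let $r$ retract a topological group onto $X$ and put $M(x,y,z)=r(xy^{-1}z)$. Choose an open neighborhood $O$ of $1$ with $r(pOO)\subseteq U$. Take $V=X\cap pO$ and $W=X\cap yO$.
\end{proof}

Both of our examples use the same observation: if $z$ is isolated, then $x\mapsto M(x,y,z)$ is constantly equal to $z$ on a neighborhood of $y$.

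\begin{theorem}\label{planar}
There is a $\sigma$-compact $G_\delta$ subset of the plane which is Mal'tsev but not retral.
\end{theorem}
\begin{proof}
For $n,k\geq1$, let $a_n=2^{-n}$ and $a_{n,k}=2^{-n}+2^{-n-k}$. Let $S$ be the compact set consisting of these numbers and $0$. Its isolated points are the $a_{n,k}$. Define
\[X=\{(0,0)\}\ \cup\ \bigl((S\setminus\{0\})\times\{1\}\bigr)\ \cup\bigcup_{n\geq1,\ k\text{ even}}\{a_{n,k}\}\times[0,1].\]
Both $X$ and its complement in $S\times[0,1]$ are $\sigma$-compact, so $X$ is a $\sigma$-compact $G_\delta$ set.

Fix a compatible ultrametric $\sigma$ on $S$. For points $p_i=(s_i,t_i)$ of $X$, define
\[\mu(p_1,p_2,p_3)=\begin{cases}
\bigl(s_1,\operatorname{median}(t_1,\,t_1-t_2+t_3,\,t_3)\bigr)&\text{if }s_1=s_2=s_3,\\
p_1&\text{if }\sigma(s_1,s_2)>\sigma(s_2,s_3),\\
p_3&\text{otherwise.}
\end{cases}\]
The vertical sections of $X$ are convex, so $\mu$ takes values in $X$. Mal'tsev's identities are immediate. If the $s_i$ are not all equal, then $\mu$ is locally a projection by Lemma \ref{ultra}. If they all equal an isolated point of $S$, then $\mu$ is locally given by the first formula. If they all equal a non-isolated point, then $p_1=p_2=p_3$, because the section over that point is a singleton. Continuity at such a triple holds since the first coordinate of $\mu$ is always $s_1$ or $s_3$ and the second always lies between $t_1$ and $t_3$. Thus $X$ is Mal'tsev.

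Suppose $X$ is retral. Let $M$ and $V$ be given by Lemma \ref{necessary} for $p=(0,0)$ and $U=\{(s,t)\in X\mid t<1/2\}$. Choose $n$ such that $(a_{n,k},0)\in V$ for all even $k$. Let $W$ be the neighborhood provided for $y=(a_n,1)$. It contains a point $z=(a_{n,j},1)$ with $j$ odd, and $z$ is isolated in $X$. The set $\{x\in X\mid M(x,y,z)=z\}$ is clopen and contains $y$. It therefore contains $(a_{n,k},1)$ for some even $k$ and, by connectedness, also $(a_{n,k},0)$. Hence $z\in M(V\times\{y\}\times W)\subseteq U$, a contradiction.
\end{proof}

\begin{theorem}\label{countable}
There is a countable regular space of weight $\omega_1$ which is Mal'tsev but not retral.
\end{theorem}
\begin{proof}
Let $\{A_\alpha\mid\alpha<\omega_1\}$ be a family of infinite subsets of $\omega$ with pairwise finite intersections. Let $Y=\omega\cup\{\infty\}$, where the points of $\omega$ are isolated and a basic neighborhood of $\infty$ is obtained by removing finitely many points of $\omega$ and finitely many sets $A_\alpha$. The sets
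\[D_\alpha=A_\alpha\times(Y\setminus A_\alpha)\]
are clopen in $\omega\times Y$. Let $X=(\omega\times Y)\cup\{p\}$, where $\omega\times Y$ is an open subspace and a basic neighborhood of $p$ is obtained by removing finitely many sets $\{n\}\times Y$ and finitely many sets $D_\alpha$. Then $X$ is a countable $T_1$ space with a base of at most $\omega_1$ clopen sets. Countably many clopen sets separate its points, so it admits a continuous injection into the Cantor set. By Lemma \ref{ultra}, $X$ is Mal'tsev.

Suppose $X$ is retral and let $M$ be given by Lemma \ref{necessary}. For $n,k\in\omega$, the point $(n,k)$ is isolated, so
\[B_{n,k}=\bigl\{y\in Y\mid M\bigl((n,y),(n,\infty),(n,k)\bigr)=(n,k)\bigr\}\]
contains a basic neighborhood of $\infty$. Choose one for each pair $(n,k)$. Only countably many of the sets $A_\beta$ are removed in forming these neighborhoods. Hence there is an $\alpha<\omega_1$ such that $A_\alpha$ meets every $B_{n,k}$.

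Let $V$ be the neighborhood of $p$ provided for $U=X\setminus D_\alpha$. We may assume that $V$ is obtained by removing $\{m\}\times Y$ for $m\in F$ and $D_\beta$ for $\beta\in E$, where $E$ and $F$ are finite. Choose
\[n\in A_\alpha\setminus\Bigl(F\cup\bigcup_{\beta\in E\setminus\{\alpha\}}A_\beta\Bigr).\]
Then $\{n\}\times A_\alpha\subseteq V$. Let $W$ be the neighborhood provided for $(n,\infty)$. Since $\infty$ is not isolated in $Y$ and $Y\setminus A_\alpha$ is a neighborhood of it, $W$ contains a point $(n,k)$ with $k\in\omega\setminus A_\alpha$. For $j\in A_\alpha\cap B_{n,k}$, we obtain
\[(n,k)=M\bigl((n,j),(n,\infty),(n,k)\bigr)\in U.\]
But $(n,k)\in D_\alpha$, a contradiction. Finally, $X$ is not second countable by Theorem \ref{boolean}, so its weight is $\omega_1$.
\end{proof}

\begin{remark}
By Theorem \ref{main}, neither space has a Mal'tsev operation which is uniformly continuous for a compatible uniformity. Theorems \ref{komega} and \ref{boolean} show that a separable metrizable example can be neither locally compact nor zero-dimensional, and that $\omega_1$ is the least possible weight of a countable regular example.
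\end{remark}

\section{Conclusions}
For pseudocompact spaces and $k_\omega$-spaces, the three properties of being Mal'tsev, being a retract of a topological group, and being a factor of a topological group are equivalent. Zero-dimensional separable metrizable spaces have all three. The examples of Section 4.3 separate the first two properties among Polish spaces and among countable spaces.

We have not decided whether the last two properties differ in general. The proof of Theorem \ref{absorption} applies a retraction arbitrarily many times, and regularity is what keeps the accumulated displacement small. An arbitrary retraction comes with no such estimate.

\begin{question}
Is every retract of a topological group a factor of a topological group? Is every retract of a Polish group a factor of a Polish group?
\end{question}

\begin{thebibliography}{99}

\bibitem{CKP93}
A.~Carboni, G.M.~Kelly, M.C.~Pedicchio, Some remarks on Maltsev and Goursat categories, Appl. Categ. Structures 1 (1993) 385--421.

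\bibitem{Cau98}
R.~Cauty, Espaces de Maltsev compacts qui ne sont pas des r\'etractes de groupes compacts, Bull. Polish Acad. Sci. Math. 46 (1998) 67--70.

\bibitem{DG07}
L.~Ding, S.~Gao, New metrics on free groups, Topology Appl. 154 (2007) 410--420.

\bibitem{vE86}
F.~van Engelen, Homogeneous Zero-Dimensional Absolute Borel Sets, CWI Tract 27, Amsterdam, 1986.

\bibitem{GRS97}
P.M.~Gartside, E.A.~Reznichenko, O.V.~Sipacheva, Mal'tsev and retral spaces, Topology Appl. 80 (1997) 115--129.

\bibitem{KR53}
B.~Knaster, M.~Reichbach, Notion d'homog\'en\'eit\'e et prolongements des hom\'eomorphies, Fund. Math. 40 (1953) 180--193.

\bibitem{MMO73}
J.~Mack, S.A.~Morris, E.T.~Ordman, Free topological groups and the projective dimension of a locally compact abelian group, Proc. Amer. Math. Soc. 40 (1973) 303--308.

\bibitem{vMR05}
J.~van Mill, G.J.~Ridderbos, Notes on retracts of coset spaces, Bull. Polish Acad. Sci. Math. 53 (2005) 169--179.

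\bibitem{Rez22}
E.~Reznichenko, Algebraic structures on the Cantor set, arXiv:2207.01003 (2022).

\bibitem{RU98}
E.A.~Reznichenko, V.V.~Uspenskij, Pseudocompact Mal'tsev spaces, Topology Appl. 86 (1998) 83--104.

\bibitem{RD81}
W.~Roelcke, S.~Dierolf, Uniform Structures on Topological Groups and Their Quotients, McGraw-Hill, 1981.

\bibitem{Sip91}
O.V.~Sipacheva, Compacta with a continuous Mal'tsev operation and retracts of topological groups, Vestnik Moskov. Univ. Ser. 1 Mat. Mekh. (1991), no.~1, 33--36.

\bibitem{SS24}
O.V.~Sipacheva, A.A.~Solonkov, Free topological Mal'tsev algebras, arXiv:2412.10379 (2024).

\bibitem{Tka84}
M.G.~Tkachenko, On topologies of free groups, Czechoslovak Math. J. 34 (1984) 541--551.

\bibitem{Tor74}
H.~Toru\'nczyk, Absolute retracts as factors of normed linear spaces, Fund. Math. 86 (1974) 53--67.

\bibitem{Usp83}
V.V.~Uspenskij, For any $X$, the product $X\times Y$ is homogeneous for some $Y$, Proc. Amer. Math. Soc. 87 (1983) 187--188.

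\end{thebibliography}
\end{document}
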